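\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Slightly Supercritical 2D Euler Equations]{Taylor Remainders and Global Regularity for the Slightly Supercritical 2D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Elgindi's two global regularity theorems for the 2D Euler equations with an Osgood multiplier in the Biot--Savart law. Part I treats H\"older vorticities and Part II treats vortex patches. For patches we follow the Taylor remainder of the level set function along pairs of particles. The estimates come from one observation: locally the patch differs from a half-plane only on a thin strip, and a half-plane generates a shear flow. No commutator estimate is needed, and the growth bounds for patches improve by one exponential.
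\end{abstract}

\maketitle

\section{Introduction}

The 2D Euler equations are critical. A bounded vorticity produces a velocity that fails to be Lipschitz by one logarithm, and the classical proofs of global regularity absorb that loss. Chae, Constantin and Wu \cite{CCW} showed that slightly more can be absorbed. They considered
\begin{equation}\label{eq}
\omega_t+u\cdot\nabla\omega=0,\qquad u=m(|D|)\nabla^\perp\Delta^{-1}\omega
\end{equation}
on $\R^2$, and proved global well-posedness when $m$ grows like $\log\log$. Elgindi \cite{E} and, independently, Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} extended this to multipliers with
\begin{equation}\label{osg}
\int_2^\infty\frac{dr}{r\,m(r)\log r}=\infty .
\end{equation}

The vortex patch problem is harder. For $m=1$, the persistence of $C^{1,\mu}$ boundaries is due to Chemin \cite{Ch}. Other proofs were given by Bertozzi and Constantin \cite{BC}, Serfati \cite{Se}, Radu \cite{Ra} and Verdera \cite{Ve}. Elgindi \cite{E} proved that under \eqref{osg} a $C^{1,\mu}$ patch remains $C^{1,\mu-\epsilon}$, although $\nabla u$ need not be bounded. Tan, Xue and Xue \cite{TXX} found a second proof, in physical space, which is the earlier work closest to ours. When \eqref{osg} fails, patches in a half-plane can become singular \cite{MTXX}.

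We reprove both theorems of \cite{E}. Part I keeps the classical logarithmic argument and only removes the frequency decomposition of the solution. The real simplification is in Part II. For all multipliers reached by the earlier arguments, the patch estimates take two lemmas and one differential inequality (Sections 4--6). The statement in \cite{E} also admits multipliers as large as $\log r$, which those arguments do not reach. We treat them in Section 7.

Throughout, $m$ is positive and non-decreasing on $(0,\infty)$, satisfies \eqref{osg}, and is a symbol:
\begin{equation}\label{sym}
|m^{(l)}(r)|\le C_l\,r^{-l}m(r),\qquad l\ge1 .
\end{equation}
In particular $m(2r)\le Cm(r)$. The statements in \cite{E} ask for no smoothness of $m$. The proofs there, however, use the boundedness of $m(|D|)$ on $L^\infty$ on each dyadic frequency annulus, which fails if $m$ has a jump. Conditions of type \eqref{sym} appear in \cite{CCW,TXX}, and Section 8 shows that the patch theorem is false without one.

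For $r\ge1$ put
\[
\Gamma(r)=m(r)(1+\log r),\qquad H(r)=\int_1^r\frac{d\tau}{\tau\Gamma(\tau)} .
\]
By \eqref{osg}, $H$ maps $[1,\infty)$ onto $[0,\infty)$. Since $m$ is non-decreasing,
\begin{equation}\label{H}
H(ab)\le H(a)+H(b),\quad H(r^N)\le H(r)+C_N,\quad H(r)\le C\log(1+\log r).
\end{equation}
We use Osgood's lemma in the following form.

\begin{lemm}\label{osgood}
Let $c>0$ and $N,R_0\ge1$. The equation $\dot R=cR\,\Gamma(R^N)$, $R(0)=R_0$, has the global solution given by $H(R^N)=H(R_0^N)+Nct$. If $A\ge1$ is locally bounded and $A(t)\le R_0+c\int_0^tA\,\Gamma(A^N)$, then $A\le R$.
\end{lemm}

\begin{proof}
The right side $\tilde R$ of the inequality satisfies $\frac d{dt}H(\tilde R^N)\le Nc$.
\end{proof}

\section{Part I: H\"older Vorticities}

Let $|\cdot|_s$ be the H\"older seminorm (the Lipschitz seminorm if $s=1$), let $|\cdot|_\infty$ be the supremum norm, and put $\|\omega\|=\|\omega\|_{L^2}+|\omega|_\infty+|\omega|_s$.

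\begin{thm}\label{T1}
Let $0<s\le1$, and suppose that $m(r)\le Cr^\kappa$ for $r\ge1$, with $\kappa<s$. Then \eqref{eq} is globally well-posed in $C^s\cap L^2$, and
\begin{equation}\label{growth}
\|\omega(t)\|\le\|\omega_0\|\,H^{-1}\big(Ct\|\omega_0\|\big),\qquad C=C(m,s,\kappa).
\end{equation}
Data in $C_c^\infty$ give solutions in $C_c^\infty$.
\end{thm}

\emph{Remarks.} (1) The proof in \cite{E} assumes the stronger bound $m(r)\le C\log(2+r)$; see Lemma 2.5 there. Some growth bound is needed for $u$ to be a function, since \eqref{osg} and \eqref{sym} allow $m(r)\ge r^{10}$ along a sparse sequence.

(2) Let $f=\|\omega\|$ or $f=\log\|\omega\|$, with $f(0)\ge1$. Then \eqref{H} and \eqref{growth} give $H(f(t))\le H(f(0))+Ct\|\omega_0\|$, which is the form of the growth estimate in \cite{E}.

\subsection{The Decomposition of the Kernel}

Let $K$ be the kernel of $\omega\mapsto u$, and cut its symbol into pieces on $|\xi|\sim2^i$, $i\in\mathbb Z$. By \eqref{sym} and integration by parts, the $l$-th derivatives of the $i$-th piece of $K$ are bounded by $Cm(2^i)2^{i(1+l)}$ times any negative power of $1+2^i|x|$. Summing over $i$ gives
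\[
|\nabla^lK(x)|\le C_l\,m(1/|x|)\,|x|^{-1-l}.
\]
Moreover, $K$ is a radial function times $x^\perp$. Put $r_j=2^{-j}$ and $m_j=m(2^j)$. A radial dyadic partition of unity in $x$ gives $K=\sum_{j\ge0}K_j$, where $|\nabla^lK_0|\le C_l(1+|x|)^{-1-l}$ and, for $j\ge1$,
\begin{equation}\label{G}
K_j=\nabla^\perp G_j,\quad G_j\text{ is radial and supported in }B(0,r_j),\quad|\nabla^lG_j|\le C_lm_jr_j^{-l}.
\end{equation}
Write $u_j=K_j*\omega$. If $\omega\notin L^1$, we fix the free additive constant in $u$ by replacing $K_0(x-y)$ with $K_0(x-y)-K_0(-y)$. For $j+l\ge1$,
\begin{equation}\label{uj}
|\nabla^lu_j|_\infty\le C_l\,m_jr_j^{1-l}\,\|\omega\|_{L^2\cap L^\infty}.
\end{equation}

\begin{lemm}\label{sum}
If $\kappa<\sigma\le1$, $N=\sigma/(\sigma-\kappa)$ and $R\ge1$, then
\[
\sum_{j\ge0}m_j\min\{1,(Rr_j)^\sigma\}\le C\,\Gamma(R^N).
\]
\end{lemm}

\begin{proof}
There are at most $1+\log_2R^N$ terms with $2^j\le R^N$, and each is at most $m(R^N)$. The other terms add up to at most $CR^\sigma R^{-N(\sigma-\kappa)}=C$.
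\end{proof}

\subsection{Existence and Uniqueness}

By a solution we mean $\omega=\omega_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the area-preserving flow of $u$. In the $n$-th \emph{truncated problem}, $u$ is replaced by the smooth field $\sum_{j\le n}u_j$. The next lemma serves both parts of the paper. Its proof is the standard Lagrangian one \cite{MP,TXX}, with a weight to allow for $L^2$ tails.

\begin{lemm}\label{exist}
Let $\kappa<1$ and $\omega_0\in L^2\cap L^\infty$. Then \eqref{eq} and each truncated problem have a unique global solution. The truncated flows and their inverses converge locally uniformly to those of \eqref{eq}, which depend continuously on $\omega_0$ in the same sense.
\end{lemm}

\begin{proof}
Put $w(x)=(1+|x|)^{1/2}$ and $\nu(\rho)=\rho+\sum_{j\ge1}m_j\min\{r_j,\rho\}$. The function $\nu$ is concave, and by \eqref{uj} the velocity has modulus of continuity $C\nu$. Lemma \ref{sum} gives $\nu(\rho)\le C\rho\,\Gamma(\rho^{-N})$ for $\rho\le1$, so $\int_0d\rho/\nu=\infty$. For $0\le\theta\le1$,
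\begin{equation}\label{K0}
|K_0(a)-K_0(b)|\le C|a-b|^\theta\big[(1+|a|)^{-1-\theta}+(1+|b|)^{-1-\theta}\big].
\end{equation}
The case $\theta=\frac12$ and Cauchy--Schwarz give $|u|\le Cw$. So on a bounded time interval all our flows satisfy $|\Phi(a)-a|\le Cw(a)$ and $w(\Phi(a))\approx w(a)$.

Let $X,Y$ be two such flows, and let $u^X,u^Y$ be the velocities generated by $\omega_0\circ X^{-1}$ and $\omega_0\circ Y^{-1}$. Put $D=\sup|X-Y|/w$. For $j\ge1$,
\[
u_j^X(x)-u_j^Y(x)=\int\big[K_j(x-X(a))-K_j(x-Y(a))\big]\omega_0(a)\,da .
\]
The integrand is supported on a set of area $Cr_j^2$, and is at most $Cm_jr_j^{-2}\min\{r_j,Dw(x)\}$ there. For $j=0$, \eqref{K0} with $\theta=1$ and Cauchy--Schwarz give the bound $CDw(x)$. Hence $|u^X-u^Y|\le Cw\,\nu(D)$, and the weighted distance $D'$ between the flows of $u^X$ and $u^Y$ satisfies
\[
D'(t)\le C\int_0^t\big(\nu(D')+\nu(D)\big).
\]

For a truncated problem, $\nu(\rho)$ can be replaced by $C_n\rho$, so Picard iteration converges. For two solutions, $D'=D$, and Osgood's uniqueness criterion \cite[Lemma 3.4]{BCD} gives $D=0$. Comparing two truncations, or two data, only adds $Ct\sum_{j>n}m_jr_j$ or $Ct\|\omega_0-\tilde\omega_0\|_{L^2\cap L^\infty}$ to the right side. The same criterion therefore gives convergence and continuous dependence. The flows and their inverses are equicontinuous, so the limit is a solution.
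\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Consider a truncated problem, and put $\Lambda(t)=\exp\int_0^t|\nabla u|_\infty$. This bounds the Lipschitz constant of $\Phi_t^{-1}$, so $|\omega(t)|_s\le\Lambda^s|\omega_0|_s$. Since $\nabla K_j$ has mean zero for $j\ge1$,
\[
|\nabla u|_\infty\le C\|\omega_0\|\sum_jm_j\min\{1,(\Lambda r_j)^s\}\le C\|\omega_0\|\,\Gamma(\Lambda^N).
\]
Lemma \ref{osgood} gives $\Lambda\le H^{-1}(Ct\|\omega_0\|)$. This proves \eqref{growth} uniformly in $n$, and hence in the limit.

Any weak solution bounded in $C^s\cap L^2$ has a Lipschitz velocity, by the same estimate, and so is transported by its flow. Lemma \ref{exist} thus gives uniqueness. By interpolation it also gives continuous dependence in $C^{s'}_{\rm loc}$ for $s'<s$.

Finally let $\omega_0\in C_c^\infty$. The support stays compact because $u$ is bounded. By \eqref{sym}, the map $\omega\mapsto\nabla u$ is a multiplier of order $\kappa$ at high frequencies. It therefore maps $C^\gamma\cap L^2$ to $C^{\gamma'}$ for $0<\gamma'<\gamma-\kappa$ \cite[Proposition 2.78]{BCD}. So if $\omega$ is bounded in $C^\gamma$ on $[0,T]$, then $\nabla\Phi_t^{-1}$ is bounded in $C^{\gamma'}$, and $\omega$ is bounded in $C^{1+\gamma'}$. Each repetition gains almost $1-\kappa$ derivatives. \qed

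\section{Part II: Vortex Patches}

We now take $\omega=a_0\mathbf 1_E$ in \eqref{eq}, where $a_0\ne0$ and
\[
E=\{\phi>0\},\qquad\phi_t+u\cdot\nabla\phi=0,\qquad\phi(\cdot,0)=\phi_0 .
\]
Write $|\nabla\phi|_{\inf}=\inf_{\partial E}|\nabla\phi|$, and let $v=\nabla^\perp\Delta^{-1}\omega$ be the classical velocity of the patch.

\begin{thm}\label{T2}
Suppose that $m(r)\le C\log(2+r)$. Let $\phi_0\in C^{1,\mu}$, $0<\mu\le1$, with $E_0=\{\phi_0>0\}$ bounded and $|\nabla\phi_0|_{\inf}>0$. Then the patch problem has a unique global solution, and for $0<\epsilon<\mu$,
\begin{gather}
|\nabla\phi(t)|_\infty+|\nabla\phi(t)|_{\mu-\epsilon}+|\nabla\phi(t)|_{\inf}^{-1}\le H^{-1}(C(1+t)),\label{main}\\
|\nabla v(t)|_\infty\le C\log H^{-1}(C(1+t)).\label{mainv}
\end{gather}
The constant depends only on $m$, $\mu$, $\epsilon$, $|a_0|$, the area of $E_0$, $|\nabla\phi_0|_\infty$, $|\nabla\phi_0|_\mu$ and $|\nabla\phi_0|_{\inf}$.
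\end{thm}

The bounds in \cite[Theorem 3.1]{E} are $\exp H^{-1}(Ct)$ for $\phi$ and $H^{-1}(Ct)$ for $\nabla v$. Up to constant factors they follow from ours, with one exponential to spare. We do not need the hypothesis $m(ab)\le C(m(a)+m(b))$ made there. Higher regularity of the boundary is a separate statement, which we do not consider; see \cite{TXX}.

\subsection{The Earlier Proofs}

Both \cite{E} and \cite{TXX} follow \cite{BC} in estimating $W=\nabla^\perp\phi$, which solves $W_t+u\cdot\nabla W=W\cdot\nabla u$. They need an almost Lipschitz bound for $u$, a commutator formula for $W\cdot\nabla u$, a modified H\"older estimate for that commutator, and a separate geometric bound for the tangential part of $\nabla u$. Lemma \ref{strip} below replaces all four.

We keep the level set formulation and the half-plane cancellation of \cite{BC}. We also keep the decreasing H\"older exponent of Bahouri and Chemin \cite{BaCh}, which Elgindi brought to this problem. Estimating a two-point quantity only where it is nearly extremal is in the spirit of \cite{KNV,DKSV}.

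\section{Outline of the Proof of Theorem \ref{T2}}

A reflection and a change of time scale reduce us to $a_0=1$. By Lemma \ref{exist} and the Arzel\`a--Ascoli theorem, it suffices to prove \eqref{main} for the truncated problems, uniformly in $n$. From now on $u=\sum_{j\le n}u_j$, so all quantities below are finite on bounded time intervals.

\medskip
\emph{Step 1: The quantity to be estimated.} Put
\begin{gather*}
\psi(x,y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x),\\
A_\sigma=\max\Big\{2,\ 4|\nabla\phi|_\infty,\ |\nabla\phi|_{\inf}^{-1},\ \sup_{x\ne y}\frac{|\psi(x,y)|}{|x-y|^{1+\sigma}}\Big\}.
\end{gather*}
The quotient is at most $|\nabla\phi|_\sigma$, and it is at most $A_\sigma/2$ when $|x-y|\ge1$. In particular $A_\sigma$ is non-decreasing in $\sigma$. Conversely, the identity
\[
(\nabla\phi(y)-\nabla\phi(x))\cdot h=\psi(x,y+h)-\psi(x,y)-\psi(y,y+h),
\]
with $|h|=|x-y|$, gives $|\nabla\phi|_\sigma\le6A_\sigma$. By \eqref{H}, it is enough to show that $H(A_{\mu-\epsilon}(t))\le C(1+t)$.

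\medskip
\emph{Step 2: Its evolution.} Let $x$ and $y$ move with the flow. Write $p=\nabla\phi(x)$, $\rho=|x-y|$ and $\psi=\psi(x,y)$, and treat $p$ as a constant in spatial derivatives. Since $\phi(x)$ and $\phi(y)$ are conserved,
\begin{equation}\label{evol}
\begin{gathered}
\dot p=-\nabla(p\cdot u)(x),\qquad\dot\psi=-\sum_jF_j,\\
F_j=p\cdot u_j(y)-p\cdot u_j(x)-\nabla(p\cdot u_j)(x)\cdot(y-x).
\end{gathered}
\end{equation}
Only the component $p\cdot u$ of the velocity appears.

\medskip
\emph{Step 3: Closing the estimate.} This component would vanish if $E$ were a half-plane with normal $p$. Section 5 bounds it by the deviation of $\partial E$ from such a line, which is again measured by $\psi$. Section 6 integrates the resulting inequality.

\section{The Strip Lemma}

\begin{lemm}\label{strip}
Let $x\in\R^2$ and $p=\nabla\phi(x)$. Suppose that $|\psi(x,z)|\le b$ for all $z\in\partial E\cap B(x,2r)$. If $j\ge1$, $r_j\le r$ and $|y-x|\le r$, then
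\[
|\nabla^l(p\cdot u_j)(y)|\le Cm_jr_j^{-l}\,b,\qquad l=0,1,2 .
\]
If $x\in\partial E$, then also $|\nabla u_j(x)|\le Cm_jb/(|p|r_j)$.
\end{lemm}

\begin{proof}
We may assume $p\ne0$. Since $\phi=0$ on $\partial E$, the set $\partial E\cap B(x,2r)$ lies in the strip
\[
\Sigma=\{z:|\phi(x)+p\cdot(z-x)|\le b\},
\]
which has width $2b/|p|$. Thus $\mathbf 1_E$ is constant on each of the two convex parts of $B(x,2r)\setminus\Sigma$. It agrees there with a function $\bar\omega$ equal to $0$ or $1$ on each side of the midline of $\Sigma$.

As $\bar\omega$ depends only on $p\cdot z$, the field $K_j*\bar\omega=\nabla^\perp(G_j*\bar\omega)$ is orthogonal to $p$. Hence
\[
p\cdot u_j=p\cdot K_j*(\mathbf 1_E-\bar\omega).
\]
The set $\Sigma\cap B(y,r_j)$ has area at most $4r_jb/|p|$, so \eqref{G} gives the first bound.

If $x\in\partial E$, the midline passes through $x$. The kernel $\nabla K_j$ is even and has mean zero, so $\nabla K_j*\bar\omega(x)=0$. The same area estimate gives the second bound.
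\end{proof}

Fix $0<\sigma_0<\sigma_1<1$ and $N=4/\sigma_0$. Let $\sigma\in[\sigma_0,\sigma_1]$ and $A=A_\sigma$. Choose $0<\eta\le L$ such that
\begin{equation}\label{eta}
m(r)\le\eta\log r+L\quad(r\ge1),
\end{equation}
and put $\lambda(\rho)=\eta\log(1/\rho)+L$. In the next two results, constants depend only on $m,\sigma_0,\sigma_1$ and the area of $E$, and not on $\eta$ or $L$. For $\rho\le1$ and $\theta>0$,
\begin{equation}\label{sums}
\sum_jm_j\min\{1,A^2r_j^\sigma\}\le C\Gamma(A^N),\qquad
\sum_jm_j\min\Big\{\frac\rho{r_j},\frac{r_j}\rho\Big\}^\theta\le C_\theta\lambda(\rho).
\end{equation}
The first bound is Lemma \ref{sum} with exponent $\sigma_0$ and $\kappa=\sigma_0/2$. The second follows from $m_j\le\lambda(\rho)(1+|\log(\rho/r_j)|)$.

\begin{lemm}\label{rates}
Along the flow we have:
\begin{enumerate}
\item[(a)] $|\dot p|\le CA$, and $|\dot p|\le C\Gamma(A^N)|p|$ if $|p|\ge1/(2A)$;
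\item[(b)] $|\dot\psi|\le CA\rho^{1+\sigma}\lambda(\rho)$ if $\rho\le1$;
\item[(c)] $|\dot\rho|\le C\rho\,\big(\lambda(\rho)+\Gamma(A^N)\big)$ if $\rho\le1$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use Lemma \ref{strip} with $r=r_j$ and $b=A(2r_j)^{1+\sigma}$. The terms with $j=0$ are covered by \eqref{uj}.

(a) By the lemma and \eqref{uj}, $|\nabla(p\cdot u_j)(x)|\le Cm_j\min\{|p|,Ar_j^\sigma\}$. Sum over $j$, using \eqref{sums} for the second claim.

(b) By \eqref{sums}, it suffices to show that
\begin{equation}\label{Fj}
|F_j|\le CAm_j\min\{\rho^2r_j^{\sigma-1},\ \rho\,r_j^\sigma\}.
\end{equation}
For $r_j\ge\rho$, this follows from Taylor's formula and the lemma with $l=2$. For $r_j<\rho$, we estimate the three terms of $F_j$ separately. The two terms at $x$ are covered by $l=0,1$. For the third, the lemma centered at $y$ gives
\[
|p\cdot u_j(y)|\le|\nabla\phi(y)\cdot u_j(y)|+6A\rho^\sigma|u_j(y)|\le CAm_j(r_j^{1+\sigma}+\rho^\sigma r_j)\le CAm_j\rho\,r_j^\sigma .
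\]

(c) Let $z$ be any point, let $z_0$ be a nearest point of $\partial E$, and put $d=|z-z_0|$. For $j\ge1$, $u_j$ vanishes near $z$ if $r_j<d$. If $r_j\ge d$, the last part of the lemma and \eqref{uj} give
\begin{equation}\label{gradu}
|\nabla u_j(z)|\le|\nabla u_j(z_0)|+Cm_j\frac d{r_j}\le Cm_j\Big(\min\{1,A^2r_j^\sigma\}+\frac d{r_j}\Big).
\end{equation}
Since $\sum_{r_j\ge d}d/r_j\le2$, the sum of the $u_j$ with $r_j\ge\rho$ has Lipschitz constant at most $C(\Gamma(A^N)+\lambda(\rho))$. The remaining $u_j$ have total size at most $C\sum_{r_j<\rho}m_jr_j\le C\rho\lambda(\rho)$.
\end{proof}

For $m=1$, summing \eqref{gradu} over all $j$ gives $|\nabla v|_\infty\le C\log A$. This estimate concerns a fixed time and applies to the limiting patch. So \eqref{mainv} follows from \eqref{main}.

\section{The Losing Estimate}

\begin{prop}\label{lose}
There are $C_0,C_1\ge1$ with the following property. Let $\sigma(t)=\sigma_1-C_0\eta t$, and let $R$ solve $\dot R=C_1R\,\Gamma(R^N)$ with $R(0)\ge\max\{A_{\sigma_1}(0),e^L\}$. Then $A_{\sigma(t)}(t)\le R(t)$ as long as $\sigma(t)\ge\sigma_0$.
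\end{prop}

\begin{proof}
Put $A(t)=A_{\sigma(t)}(t)$ and $A^*(t)=\sup_{[0,t]}A$. Follow two particles, and let $q=|\psi|/\rho^{1+\sigma(t)}\le A$. Whenever $q>A/2$ we have $\rho<1$, so (b) and (c) give
\[
\dot q\le q\Big[C\big(\lambda(\rho)+\Gamma(A^N)\big)-C_0\eta\log\frac1\rho\Big].
\]
Choose $C_0=C$. The logarithms cancel, leaving $\dot q\le CA(L+\Gamma(A^N))$. Integrate from the last time at which $q\le A^*(t)/2$, or from $0$ if there is no such time. This gives
\[
q(t)\le\max\{A(0),\tfrac12A^*(t)\}+I(t),\qquad I(t)=C\int_0^tA^*\big(L+\Gamma((A^*)^N)\big).
\]
By (a), both $4|p|$ and, for boundary particles, $1/|p|$ are at most $A(0)+I(t)$. Taking suprema, we obtain $A^*\le A(0)+2I$. Since $L\le C\Gamma(e^L)$, Lemma \ref{osgood} applies to $\max\{A^*,e^L\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} when $m(r)\le C\log r/\log\log r$ for large $r$]
Given $T$, take
\[
\sigma_1=\mu-\frac\epsilon2,\qquad\sigma_0=\mu-\epsilon,\qquad\eta=\frac{\epsilon}{2C_0(1+T)} .
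\]
Then \eqref{eta} holds with $L=e^{C(1+T)}$. Take $R(0)=\max\{A_{\sigma_1}(0),e^L\}$. By \eqref{H}, $H(R(0)^N)\le C(1+T)$. Proposition \ref{lose} and Lemma \ref{osgood} now give $H(A_{\mu-\epsilon}(T))\le C(1+T)$.
\end{proof}

This case contains all the growth rates handled by the earlier proofs. The hypotheses of \cite{TXX} give $m(r)\le C(\log\log r)^2$ for large $r$, and Case 2 of \cite[Section 9]{E} implicitly requires $m(r)\le C\sqrt{\log r}$.

\section{Multipliers of Logarithmic Size}

Theorem \ref{T2} also allows $m$ to be comparable to $\log r$ over long ranges, separated by much longer ranges where it is constant. Then $\eta$ cannot be small, and Proposition \ref{lose} loses half of the exponent in a fixed time. We show that the loss can be repaired at a polynomial cost. The reason is that the terms of size $m(1/\rho)$ are a shear and an oscillation, and neither causes exponential growth. The oscillatory term of the contour equation is used for a different purpose in \cite{KL}.

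\begin{prop}\label{repair}
Let $0<\sigma_0<\gamma<\mu$, $N=4/\sigma_0$ and $M\ge A_\mu(0)$. Suppose that
\[
A_{\sigma_0}\le M\ \text{ on }[0,T],\qquad\int_0^T\Gamma(A_{\sigma_0}^N)\,dt\le\log M .
\]
Then $A_\gamma\le M^C$ on $[0,T]$, with $C$ independent of $M$, $T$ and $n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2} in general]
Fix any $\eta,L$ satisfying \eqref{eta}. Take $\sigma_1=\gamma=\mu-\epsilon$, $\sigma_0=\gamma/2$, $T_0=\gamma/(2C_0\eta)$ and $M_0=\max\{A_\mu(0),e^L\}$. Suppose that $M_i\ge M_0$ bounds both $A_\gamma$ on $[0,iT_0]$ and $\exp\int_0^{iT_0}\Gamma(A_{\sigma_0}^N)$.

Apply Proposition \ref{lose} from time $iT_0$, with $R(iT_0)=M_i$. Since $\Gamma(R^N)\le\dot R/R$, the hypotheses of Proposition \ref{repair} hold on $[0,(i+1)T_0]$ with $M=R((i+1)T_0)$. So we may take $M_{i+1}=M^C$. By Lemma \ref{osgood} and \eqref{H}, $H(M_{i+1})\le H(M_i)+C$. Hence $H(A_\gamma(t))\le C(1+t)$.
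\end{proof}

\begin{proof}[Proof of Proposition \ref{repair}]
Assume that $A_\sigma\le M$ for some $\sigma\in[\sigma_0,\gamma]$. It suffices to raise $\sigma$ by a fixed amount, at the price of replacing $M$ by $M^C$. Put
\[
\delta=\min\{\mu-\sigma,\ \sigma(1-\sigma)/3\},\qquad\sigma'=\sigma+\delta<1 .
\]
We write $O(\rho^{a-})$ for a quantity bounded, for every $a'<a$, by $M^{C(a')}\rho^{a'}$. Thus $m(1/\rho)=O(\rho^{0-})$. Note also that $T\le C\log M$. The bounds claimed below are immediate for $M^{-C}\le\rho\le1$, so we assume $\rho\le M^{-C}$ with $C$ large. In a disc of radius $M^{-C}$ about a boundary point, $\nabla\phi$ is almost constant, so $\partial E$ is a single arc there, a graph of small slope.

\medskip
\emph{Step 1: Particles at distance $\rho$ at one time are at distance $O(\rho^{1-})$ at all times in $[0,T]$.} With $A=A_{\sigma_0}$ and $p=\nabla\phi(x)$, we claim that for every vector $h$,
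\[
|(h\cdot\nabla)u(x)|\le C\Gamma(A^N)|h|+2M|\nabla u(x)|\,|p\cdot h| .
\]
If $|p|\ge1/(2A)$, split $h$ along $p^\perp$ and $p$ and use Lemma \ref{rates}(a), noting that $|(p^\perp\cdot\nabla)u|=|\nabla(p\cdot u)|$ because $\operatorname{div}u=0$. Otherwise $\operatorname{dist}(x,\partial E)^{\sigma_0}\ge1/(12A^2)$. Then only the $j$ with $12A^2r_j^{\sigma_0}\ge1$ contribute to $\nabla u(x)$, and \eqref{sums} gives $|\nabla u(x)|\le C\Gamma(A^N)$.

If $h$ solves the linearized flow equation, then $p\cdot h$ is conserved. Gronwall's lemma therefore gives, for the flow from time $s$ to time $t$,
\[
|\nabla\Phi_{s,t}(a)|\le M^C\Big(1+\int_0^T|\nabla u(\Phi_{s,t'}(a),t')|\,dt'\Big).
\]
The set $E$ fills a fixed fraction of each small disc described above, so $M^C$ such discs cover $\partial E$. For $j\ge1$, the support of $u_j$ thus has area at most $M^Cr_j$. By \eqref{uj}, $\|\nabla u\|_{L^q}\le M^{C(q)}$ for $2<q<\infty$. As the flow preserves area, $\nabla\Phi_{s,t}$ obeys a bound of the same form on unit discs. Morrey's inequality, with $q$ large, completes the step.

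\medskip
\emph{Step 2: If $x,y\in\partial E$, then $\psi(x,y)=O(|x-y|^{1+\sigma'-})$.} Parametrize a component of $\partial E$ periodically by particles $z(\alpha)$, with $z'=\nabla^\perp\phi(z)$. The flow preserves this relation. We have $M^{-1}\le|z'|\le M$ and $|z'|_\sigma\le M^C$. Let $x=z(0)$ and
\[
f(\alpha)=\psi(x,z(\alpha))=-p\cdot(z(\alpha)-x),\qquad\text{so that }|f'(\alpha)|\le M^C|\alpha|^\sigma .
\]

Fix a small scale $\rho$, put $\ell=\rho^{2/(2+\sigma)}$, and let $|\alpha|\le\ell$. We examine $\dot f=-\sum F_j$. By \eqref{Fj}, the terms with $r_j>\ell$ add up to $\alpha^2O(\ell^{\sigma-1-})$. For $r_j\le\ell$, Green's formula gives
\[
-F_j=\int G_j(z(\alpha)-z(\beta))f'(\beta)\,d\beta+p\cdot u_j(x)+\nabla(p\cdot u_j)(x)\cdot(z(\alpha)-x),
\]
where the integral is over $|\beta-\alpha|\le2Mr_j$. Replace $z(\alpha)-z(\beta)$ by $z'(0)(\alpha-\beta)$, and $z(\alpha)-x$ by $z'(0)\alpha$. By \eqref{G} and Lemma \ref{strip}, the error is at most $M^Cm_j(\ell^{2\sigma}r_j+\ell^{1+\sigma}r_j^\sigma)$, and these errors add up to $O(\ell^{1+2\sigma-})$. Since $\rho^2\ell^{\sigma-1}=\ell^{1+2\sigma}\le\rho^{1+\sigma'}$, we obtain
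\begin{equation}\label{lin}
\dot f=k*f'+c_0(t)+c_1(t)\alpha+e,\qquad|e|\le(1+|\alpha|/\rho)^{C}\,O(\rho^{1+\sigma'-}),
\end{equation}
where $k(\alpha)=\sum_{r_j\le\ell}G_j(z'(0)\alpha)$. With a large exponent $C$ in the weight, \eqref{lin} also holds for $|\alpha|>\ell$. Indeed, all terms other than $e$ are at most $M^C(1+|\alpha|)$, and $\ell/\rho$ is a negative power of $\rho$.

The kernel $k$ is real and even. Its $j$-th term is $m_j$ times a smooth bump of width $r_j/|z'(0)|$. Hence $P(\xi,t)=\xi\hat k(\xi)$ is real, and for $|\xi|\sim1/\rho$,
\[
|\xi^l\partial_\xi^lP|\le M^{C_l}\sum_jm_j\min\{\rho/r_j,\ r_j/\rho\}=O(\rho^{0-}).
\]
Let $\hat\chi\in C_c^\infty(\R\setminus\{0\})$, $\chi_\rho=\rho^{-1}\chi(\cdot/\rho)$ and $t_1\le T$. Solve $\dot g=k*g'$ with $g(t_1)=\chi_\rho$, that is,
\[
\hat g(\xi,t)=\hat\chi(\rho\xi)\exp\Big(-i\int_t^{t_1}P\Big).
\]
The exponential has modulus one, so integration by parts gives $\int(1+|\alpha|/\rho)^C|g|\,d\alpha=O(\rho^{0-})$. Also, $g$ is orthogonal to affine functions. Since $k$ is even, \eqref{lin} gives $\frac d{dt}\int fg=\int eg$. At time $0$ we have $|f|\le M^C|\alpha|^{1+\mu}$. Therefore $\int f\chi_\rho=O(\rho^{1+\sigma'-})$ at time $t_1$.

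The base point was arbitrary, so $\nabla\phi(z(\alpha))\cdot(\chi_\rho*z)(\alpha)=O(\rho^{1+\sigma'-})$ for every $\alpha$ and every such $\chi$. Since $|\chi_\rho*z|\le M^C\rho^{1+\sigma}$ and $|\nabla\phi(z(\alpha))-p|\le M^C|\alpha|^\sigma$, it follows that
\[
|\chi_\rho*f(\alpha)|\le O(\rho^{1+\sigma'-})+M^C\rho^{1+\sigma}|\alpha|^\sigma .
\]
This bounds the Littlewood--Paley pieces $f_\rho$ of $f$, for dyadic $\rho\le1$, as well as $\rho f_\rho'$ and $\rho^2f_\rho''$. The remaining low-frequency piece has second derivative at most $M^C$. Now sum the contributions to $f(\alpha)=f(\alpha)-f(0)-\alpha f'(0)$, estimating the three terms separately when $\rho\le|\alpha|$ and using $f_\rho''$ when $\rho>|\alpha|$. As $\sigma'\le2\sigma$ and $\sigma'<1$, the result is $f(\alpha)=O(|\alpha|^{1+\sigma'-})$.

\medskip
\emph{Step 3: The same bound holds for $x\in\partial E$ and any $y$.} Lemma \ref{strip} now applies at $x$ with $b=O(r^{1+\sigma'-})$. Let $\rho=|x-y|$. For $r_j\ge\rho$, we get $F_j=\rho^2O(r_j^{\sigma'-1-})$. For $r_j<\rho$, the gradient term in $F_j$ is $\rho\,O(r_j^{\sigma'-})$. The other two terms are $O(\rho^{1+\sigma'-})$ if $r_j\ge\rho^2$, by the lemma with $r=\rho$, and they are always at most $CMm_jr_j$. Hence $\dot\psi=O(\rho^{1+\sigma'-})$. Integrate from time $0$, using Step 1 and $\sigma'\le\mu$.

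\medskip
\emph{Step 4: Second differences.} Fix a time, a point $x$, and $h$ with $|h|=\rho$. We estimate
\[
S=\phi(x+h)+\phi(x-h)-2\phi(x).
\]
Suppose first that some $x_0\in\partial E$ lies within $\rho^{1-\delta/4}$ of $x$. Then $S$ is also the second difference of $\psi(x_0,\cdot)$, and Step 3 gives $S=O(\rho^{1+\sigma+\delta/2-})$.

Otherwise, by Step 1, the particle $x$ stays farther than $\rho^{1-\delta/8}$ from $\partial E$ throughout $[0,T]$, while the particles $x\pm h$ stay within $O(\rho^{1-})$ of it. For these two pairs, $F_j=0$ when $r_j<\frac12\rho^{1-\delta/8}$. So \eqref{Fj} gives
\[
\dot\psi=O(\rho^{2-(1-\sigma)(1-\delta/8)-})=O(\rho^{1+\sigma+\delta(1-\sigma)/8-}).
\]
Integrating from time $0$, we get the same bound for $S=\psi(x,x+h)+\psi(x,x-h)$.

Put $\sigma''=\sigma+\delta(1-\sigma)/9<1$. In both cases $|S|\le M^C|h|^{1+\sigma''}$, and $|\nabla\phi|\le M$. The characterization of H\"older spaces by second differences \cite[Chapter V, \S4]{St} gives $|\nabla\phi|_{\sigma''}\le M^C$. The gain $\sigma''-\sigma$ is bounded below for $\sigma\in[\sigma_0,\gamma]$, so finitely many repetitions reach $\gamma$.
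\end{proof}

\section{The Need for a Symbol Condition}

We show that monotonicity cannot replace \eqref{sym}. Let $J_0,J_1$ be the Bessel functions. Choose $R_k\ge1$ with $R_{k+1}\ge4R_k$ and $|J_0(R_k)|\ge cR_k^{-1/2}$, and put
\[
m=1+\sum_{k\ge1}k^{-2}\mathbf 1_{[R_k,\infty)} .
\]
This multiplier is bounded and satisfies all the hypotheses printed in \cite{E}. The unit disc is a stationary patch, with a bounded continuous velocity $u=\Omega(|x|)x^\perp$. Take a smooth defining function $\phi_0$ equal to $1+x_1$ near the origin. There $\phi=1+r\cos(\vartheta-t\Omega(r))$ in polar coordinates.

Suppose that $\phi(t)\in C^{1,\gamma}$ for some $t>0$ and $\frac12<\gamma<1$. Restricting to the axes gives $e^{it\Omega(r)}=\mathrm{const}+O(r^\gamma)$, and hence $u=\Omega_0x^\perp+O(|x|^{1+\gamma})$ for a constant $\Omega_0$. Let $\chi\in C_c^\infty((\frac12,2))$ equal $1$ near $1$. It follows that $\chi(|D|/R_k)\operatorname{curl}u$ is $O(R_k^{-\gamma})$ at the origin. But since $J_1=-J_0'$, its value there is
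\[
\int_0^\infty\chi(\tau/R_k)\,m(\tau)J_1(\tau)\,d\tau=k^{-2}J_0(R_k)+O(R_k^{-1}),
\]
which is a contradiction. So for this solution the H\"older bound in \eqref{main} fails when $\mu=1$ and $\epsilon<\frac12$.

\end{document}
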